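\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cp}{\mathbb{C}P^1}
\newcommand{\tg}[1]{\tilde g^{(#1)}}
\DeclareMathOperator{\Res}{Res}

\title{A Short Proof of the Classification of\\
Non-singular Flexible Kokotsakis Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Surfaces made of rigid panels and hinges are used in deployable architecture,
origami and meta-materials. A basic unit of such surfaces is the Kokotsakis
polyhedron with a quadrangular base, a $3\times3$ mesh of quadrilaterals that may
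be skew. Liu, Ouyang and Michels showed that the non-singular flexible meshes fall
into eleven classes. Their proof first determines the coefficients of each kind of
half-mesh, partly by computer algebra. We prove the full theorem without that
step. On every component of the configuration curve of a half-mesh, the three
hinge variables are functions of the same degree. The classification follows from
this observation, the tower law for field extensions, and the fact that one hinge
angle leaves at most four positions of a half-mesh.
\end{abstract}

{\small\textbf{\textit{Keywords:}} Biquadratic correspondence, flexible mesh,
function field, Kokotsakis polyhedron, resultant.}

\section{Introduction}

A surface that changes shape while its panels stay rigid can be transported in one
form and used in another. This makes hinged quadrilateral meshes attractive in
engineering and architecture; see \cite{NRKM} for recent designs. Their motion is
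already overdetermined on a block of $3\times3$ faces, and such a block is what we
call a \textit{mesh}. For the passage from these blocks to larger nets with planar
faces we refer to \cite{INSS}.

The subject began with Sauer and Graf \cite{SG} and Kokotsakis \cite{Kok}, who
found flexible families with planar faces. Karpenkov \cite{Kar} and Stachel
\cite{Sta} approached the problem through polynomial equations and elimination,
and Nawratil \cite{Naw11,Naw12} determined when the resultant of two neighboring
vertex equations splits. Izmestiev \cite{Izm} then classified all flexible meshes
with planar faces by means of branched covers between configuration spaces.

Flexible meshes with skew faces were constructed by Nawratil \cite{Naw22} and by
Aikyn et al.\ \cite{Aik}. Liu, Ouyang and Michels \cite{LOM} classified the
non-singular flexible meshes, planar or not, and Liu \cite{Liu} has since treated
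meshes whose vertex equations are reducible, including singular ones.

This paper gives a short proof of the main theorem of \cite{LOM}. To our knowledge,
the original proof has so far been the only one.

\subsection{Main approach and contributions}

The four hinges of the central face carry variables $x_1,\dots,x_4\in\cp$, and each
of its vertices imposes an equation $\tg{i}(x_i,x_{i+1})=0$ of degree two in either
variable. The mesh is flexible when this system has infinitely many solutions. Cut
the system into two halves, called couplings:
\[
S_1=(\tg1,\tg2),\qquad S_2=(\tg3,\tg4).
\]
Each half defines a curve, whose components are sorted into six \textbf{Cases} by
degrees of field extensions. A flexion comes from a component of $S_1$ and a
component of $S_2$ with the same image in the $(x_1,x_3)$-plane. We call this a
valid pair. The class of the mesh records the \textbf{Cases} of its valid pairs
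(Definition~\ref{def:mesh}). The numbering of the hinges is fixed throughout.

\begin{theorem}[Main Theorem; {\cite[Theorem 1.1]{LOM}}]\label{main}
A non-singular flexible $3\times3$ mesh lies in exactly one of eleven classes:
\begin{center}
\begin{tabular}{ll}
\textbf{simple classes}: & \textbf{PR}, \textbf{HQ}, \textbf{IR}, \textbf{RQ},
\textbf{PQ}, \textbf{IQ}, \textbf{Q};\\
\textbf{hybrid classes}: & \textbf{PR + IR}, \textbf{HQ + IQ}, \textbf{HQ + PQ},
\textbf{PQ + IQ}.
\end{tabular}
\end{center}
The two members of a valid pair belong to the same \textbf{Case} if the class is
simple, and to different \textbf{Cases} if it is hybrid.
\end{theorem}

Two things have to be proved. First, a coupling cannot have components of different
\textbf{Cases}, with one exception. Second, the \textbf{Case} of a component
determines both degrees of its image in the $(x_1,x_3)$-plane. In \cite{LOM} the
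first fact is deduced from explicit conditions on the coefficients, obtained
separately for pseudo-planar and general couplings (Theorems 4.1 and 5.1 there).
The second is then checked case by case (Theorem 6.3 there), and the degree of the
resultant takes a further calculation (Proposition 6.5 there).

We begin instead with the observation that $x_1,x_2,x_3$ have the same degree as
functions on a component (Lemma~\ref{key}). Both facts then follow by counting. The
argument needs no computation and does not distinguish planar from skew faces. It
applies to any four complex biquadratic equations whose zero sets contain no
horizontal or vertical line.

The \textbf{Cases}, the classes and the use of field extensions are due to
\cite{LOM}; we adopt its definitions and use none of its results. The view of a
coupling as a fiber product of two covers of degree at most two is Izmestiev's
\cite{Izm}. Lemma~\ref{key} is an instance of the familiar principle that the ratio
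of the two degrees of an irreducible correspondence is multiplicative along a chain.
Our contribution is to show that this principle makes the coefficient analysis
unnecessary for Theorem~\ref{main}. The coefficient conditions, reality criteria and
constructions in \cite{LOM} are separate results, which we do not reprove.

\subsection{Organization of the paper}

Section~\ref{setup} sets up the equations and isolates the one property of them that
we use. Section~\ref{comp} classifies components and couplings, and
Section~\ref{res} translates the outcome into factors of the resultant.
Theorem~\ref{main} is proved in Section~\ref{back}. Appendix~\ref{app}, which is not
needed for that proof, finds the multiplicities of the factors.

\section{Basic setup}\label{setup}

\subsection{From the mesh to polynomials}

At the $i$-th vertex of the central face, the directions of the four edges form a
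spherical quadrilateral with fixed sides. Let $x_i$ and $y_i$ be the half-angle
tangents of its two angles at the hinges of the central face. They satisfy Bricard's
equation \cite{Bri,Sta}
\[
g^{(i)}(x_i,y_i)=a_ix_i^2y_i^2+b_ix_i^2+c_iy_i^2+x_iy_i+e_i=0,
\]
whose real coefficients depend only on the four sides. Indices are read modulo $4$.
The angles measured at the two ends of a hinge differ by a constant, so that
\[
y_i=\frac{x_{i+1}+F_i}{1-F_ix_{i+1}}\quad(F_i\in\rr),
\qquad\text{or}\qquad y_i=-\frac1{x_{i+1}}\quad(F_i=\infty).
\]
This is an invertible M\"obius transformation. Substituting it into $g^{(i)}$ and
multiplying by the square of its denominator gives the polynomial
$\tg{i}(x_i,x_{i+1})$. We homogenize in each variable separately and regard $g^{(i)}$
and $\tg{i}$ as forms of bidegree $(2,2)$ on $(\cp)^2$. Zero sets $Z(\cdot)$ are taken
in products of copies of $\cp$. Factors are taken over $\cc$ and up to nonzero
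constants.

\begin{definition}\label{def:basic}
A mesh, with its system $M=(\tg1,\tg2,\tg3,\tg4)$, is \textbf{flexible} if
$Z(M)\subset(\cp)^4$ is infinite. It is \textbf{non-singular} if there is no $i$ with
$a_ie_i=b_ic_i=0$. A \textbf{coupling} is a pair $S=(\tg{i},\tg{i+1})$, and its
\textbf{components} are the irreducible components of $Z(S)\subset(\cp)^3$.
\end{definition}

As in \cite{LOM}, complex solutions count towards flexibility. That paper keeps
$y_i,y_{i+1}$ as additional coordinates of a coupling. Since they are M\"obius
transforms of $x_{i+1},x_{i+2}$, dropping them changes neither the components nor any
field considered below. From now on all meshes are non-singular.

\subsection{What non-singularity provides}

The following remark also appears in \cite[Proposition 3.3]{Liu}. It is the only place
where we look at the coefficients.

\begin{lemma}\label{nolines}
If either variable of $\tg{i}$ is fixed at any point of $\cp$, the resulting quadratic
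form in the other variable is nonzero.
\end{lemma}

\begin{proof}
The statement is invariant under M\"obius transformations, so it suffices to treat
$g^{(i)}$. At $x_i=(s:t)$ the three coefficients of the form are
\[
a_is^2+c_it^2,\qquad st,\qquad b_is^2+e_it^2 .
\]
If all vanish, then either $s=0$ and $c_i=e_i=0$, or $t=0$ and $a_i=b_i=0$. Both give
$a_ie_i=b_ic_i=0$. Exchanging the two variables only exchanges $b_i$ and $c_i$.
\end{proof}

In particular, no nonconstant factor of $\tg{i}$ depends on one variable alone. So
$\tg{i}$ is either irreducible, in which case we put $p_i=2$, or a product of two
irreducible forms of bidegree $(1,1)$, in which case we put $p_i=1$. Thus
\begin{equation}\label{bideg}
\text{every irreducible factor of $\tg{i}$ has bidegree $(p_i,p_i)$.}
\end{equation}

\subsection{Standard facts about curves}

Besides elementary algebra, we use the following textbook facts
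\cite[Chapters 1 and 2]{Sha}.
\begin{itemize}
\item[(C1)] Every irreducible component of the common zero set of two forms on
$(\cp)^3$ has dimension at least one.
\item[(C2)] The image of an irreducible projective curve under a nonconstant morphism
to $(\cp)^2$ is the zero set of an irreducible form. Two coprime forms on $(\cp)^2$
have finitely many common zeros.
\item[(C3)] A nonconstant morphism $f\colon W\to\cp$ from an irreducible projective
curve takes all but finitely many values at exactly $[\cc(W):\cc(f)]$ points, where
$\cc(W)$ is the function field of $W$.
\end{itemize}

\section{Classification of components and couplings}\label{comp}

In this section and the next we write $S=(\tg1,\tg2)$. Everything applies to the other
couplings after a shift of indices.

\subsection{Extension degrees}

By Lemma~\ref{nolines}, fixing any one of $x_1,x_2,x_3$ leaves at least one and at most
$2\cdot2=4$ points of $Z(S)$. Together with (C1), this shows that every component $W$
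is a curve on which no coordinate is constant. Its function field
$L=\cc(W)=\cc(x_1,x_2,x_3)$ has the subfields $K_i=\cc(x_i)$ and $K_{ij}=\cc(x_i,x_j)$:
\[
\xymatrix@R=1.4pc{
 & L & \\
K_{12}\ar@{-}[ur] & K_{13}\ar@{-}[u] & K_{23}\ar@{-}[ul]\\
K_1\ar@{-}[u]\ar@{-}[ur] & K_2\ar@{-}[ul]\ar@{-}[ur] & K_3\ar@{-}[ul]\ar@{-}[u]
}
\]
For $i<j$, let $f_{ij}$ be the irreducible form that defines the image of $W$ in the
$(x_i,x_j)$-plane. By Gauss's lemma it gives the minimal polynomial of either variable
over the field generated by the other. Hence
\begin{equation}\label{gauss}
[K_{ij}:K_i]=\deg_{x_j}f_{ij},\qquad [K_{ij}:K_j]=\deg_{x_i}f_{ij}.
\end{equation}
Since $f_{12}$ divides $\tg1$ and $f_{23}$ divides $\tg2$, statement (\ref{bideg}) yields
\begin{equation}\label{adjacent}
[K_{12}:K_1]=[K_{12}:K_2]=p_1,\qquad [K_{23}:K_2]=[K_{23}:K_3]=p_2 .
\end{equation}

\begin{lemma}\label{key}
We have $[L:K_1]=[L:K_2]=[L:K_3]$ and $[K_{13}:K_1]=[K_{13}:K_3]$.
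\end{lemma}

\begin{proof}
By (\ref{adjacent}) and the tower law,
\[
[L:K_1]=p_1[L:K_{12}]=[L:K_2]=p_2[L:K_{23}]=[L:K_3].
\]
Dividing the two ends by $[L:K_{13}]$ gives the second claim.
\end{proof}

We denote the two common values by
\[
n=n_W=[L:K_i],\qquad k=k_W=[K_{13}:K_1]=[K_{13}:K_3].
\]

\subsection{The six cases}

\begin{definition}[{\cite[Definition 3.5]{LOM}}]\label{def:case}
A component is of
\begin{center}
\begin{tabular}{ll}
\textbf{Case 1} & if $[K_{12}:K_1]=[K_{13}:K_1]=1$;\\
\textbf{Case 2} & if $[K_{12}:K_1]=1$, $[K_{13}:K_1]=2$,
                  or if $[K_{23}:K_3]=1$, $[K_{13}:K_3]=2$;\\
\textbf{Case 3} & if $[K_{12}:K_1]=2$ and $[K_{13}:K_1]=1$;\\
\textbf{Case 4} & if $[K_{12}:K_1]=[K_{23}:K_2]=[K_{13}:K_1]=[L:K_1]=2$;\\
\textbf{Case 5} & if $[K_{12}:K_1]=[K_{13}:K_1]=2$ and $[L:K_1]=4$;\\
\textbf{Case 6} & if $[K_{13}:K_1]=4$.
\end{tabular}
\end{center}
\end{definition}

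\begin{proposition}\label{six}
Every component is of exactly one \textbf{Case}, and its degrees are as follows.
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\textbf{Case} & \mathbf{1} & \mathbf{2} & \mathbf{3} & \mathbf{4} & \mathbf{5} & \mathbf{6}\\
\hline
(p_1,p_2) & (1,1) & (1,2)\text{ or }(2,1) & (2,2) & (2,2) & (2,2) & (2,2)\\
n & 1 & 2 & 2 & 2 & 4 & 4\\
k & 1 & 2 & 1 & 2 & 2 & 4\\
\hline
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
The field $L$ is generated by $K_{12}$ and $K_{23}$, which have degrees $p_1$ and $p_2$
over $K_2$. Therefore
\[
p_1\mid n,\qquad p_2\mid n,\qquad n\le p_1p_2 .
\]
Also $L=K_{13}(x_2)$, and $x_2$ has degree $p_1$ over $K_1$ and degree $p_2$ over $K_3$.
Therefore the integer $n/k=[L:K_{13}]$ satisfies
\[
n/k\le\min(p_1,p_2).
\]
The columns of (\ref{table}) list all solutions of these constraints. By
(\ref{adjacent}) and Lemma~\ref{key}, every degree in Definition~\ref{def:case} is one
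of $p_1,p_2,n,k$. Each column meets the condition of its own \textbf{Case} and of no
other.
\end{proof}

\subsection{The seven classes of couplings}

\begin{definition}[{\cite[Definition 3.6]{LOM}}]\label{def:coupling}
Let $T(S)$ be the set of \textbf{Cases} that occur among the components of $S$. The
following seven values of $T(S)$ are given names.
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$\{1\}$   & \textbf{purely-rational}     & $\{4\}$ & \textbf{purely-quadratic}\\
$\{2\}$   & \textbf{half-quadratic}      & $\{5\}$ & \textbf{involutive-quadratic}\\
$\{3\}$   & \textbf{involutive-rational} & $\{6\}$ & \textbf{quartic}\\
$\{3,4\}$ & \textbf{rational-quadratic}  & & \\
\hline
\end{tabular}
\end{center}
\end{definition}

\begin{theorem}\label{seven}
For every coupling $S$, the set $T(S)$ is one of these seven.
\end{theorem}

\begin{proof}
The pair $(p_1,p_2)$ depends on $S$ and not on the component. If it differs from
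$(2,2)$, table (\ref{table}) gives $T(S)=\{1\}$ or $T(S)=\{2\}$.

Let $(p_1,p_2)=(2,2)$. Distinct components meet in finitely many points. So by (C3),
the fiber of $Z(S)$ over a general value of $x_2$ has $\sum_W n_W$ points, and hence
\begin{equation}\label{count}
\sum_W n_W\le4 .
\end{equation}
A component with $n_W=4$ is therefore the only component, and then $T(S)=\{5\}$ or
$T(S)=\{6\}$. If there is no such component, $T(S)$ is a nonempty subset of $\{3,4\}$.
\end{proof}

\section{Factors of the resultant}\label{res}

For a component $W$ of $S$, write $r_W=f_{13}$ for the equation of its image in the
$(x_1,x_3)$-plane. An irreducible form of bidegree $(1,1)$ or $(2,2)$ is called
\textbf{linear} or \textbf{quadratic}, respectively.

\begin{proposition}\label{factors}
The resultant $R=\Res(\tg1,\tg2;x_2)$ is a nonzero form of bidegree $(4,4)$. Its
irreducible factors are exactly the forms $r_W$, and $r_W$ has bidegree $(k_W,k_W)$. In
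particular, $R$ is irreducible if $S$ is quartic.
\end{proposition}

\begin{proof}
The Sylvester matrix has two rows of quadratic forms in $x_1$ and two rows of quadratic
forms in $x_3$, so its determinant $R$ is a form of bidegree $(4,4)$. It vanishes at
$(x_1,x_3)$ precisely when $\tg1(x_1,\cdot)$ and $\tg2(\cdot,x_3)$ have a common zero in
$\cp$. Thus $Z(R)$ is the image of $Z(S)$, which is the finite union of the curves
$Z(r_W)$. This shows that $R\ne0$ and identifies its irreducible factors. The bidegree of
$r_W$ is given by (\ref{gauss}) and Lemma~\ref{key}. If $S$ is quartic, then $k_W=4$ and
so $R=r_W$.
\end{proof}

\section{Return to the mesh}\label{back}

\subsection{The eleven classes}

For the couplings $S_1=(\tg1,\tg2)$ and $S_2=(\tg3,\tg4)$ of a mesh, put
\[
\tilde R^{(1)}=\Res(\tg1,\tg2;x_2),\qquad \tilde R^{(2)}=\Res(\tg3,\tg4;x_4),\qquad
d_M=\gcd(\tilde R^{(1)},\tilde R^{(2)}).
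\]
Components $W_1$ of $S_1$ and $W_2$ of $S_2$ form a \textbf{valid pair} if
$r_{W_1}=r_{W_2}$. This is equivalent to the condition used in \cite{LOM}, that the fiber
product $W_1\times_{\{x_1,x_3\}}W_2$ be infinite, because this product maps onto
$Z(r_{W_1})\cap Z(r_{W_2})$ with finite fibers.

\begin{definition}[{\cite[Definition 7.1]{LOM}}]\label{def:mesh}
A flexible mesh belongs to a class below if its two couplings, in some order, and the
irreducible factors of $d_M$ are as stated in that row.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
class & $T$ of one coupling & $T$ of the other & factors of $d_M$\\
\hline
\textbf{PR} & $\{1\}$ & $\{1\}$ & all linear\\
\textbf{IR} & $\{3\}$ or $\{3,4\}$ & $\{3\}$ or $\{3,4\}$ & all linear\\
\textbf{PR + IR} & $\{1\}$ & $\{3\}$ or $\{3,4\}$ & all linear\\
\hline
\textbf{HQ} & $\{2\}$ & $\{2\}$ & all quadratic\\
\textbf{PQ} & $\{4\}$ or $\{3,4\}$ & $\{4\}$ or $\{3,4\}$ & all quadratic\\
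\textbf{IQ} & $\{5\}$ & $\{5\}$ & all quadratic\\
\textbf{HQ + PQ} & $\{2\}$ & $\{4\}$ or $\{3,4\}$ & all quadratic\\
\textbf{HQ + IQ} & $\{2\}$ & $\{5\}$ & all quadratic\\
\textbf{PQ + IQ} & $\{4\}$ or $\{3,4\}$ & $\{5\}$ & all quadratic\\
\hline
\textbf{RQ} & $\{3,4\}$ & $\{3,4\}$ & both linear and quadratic\\
\hline
\textbf{Q} & $\{6\}$ & $\{6\}$ & $d_M=\tilde R^{(1)}$ is irreducible\\
\hline
\end{tabular}
\end{center}
\end{definition}

\subsection{Completeness of the list}

\begin{proof}(Theorem \ref{main})
By Lemma~\ref{nolines}, the projection of $Z(M)$ to the $(x_1,x_3)$-plane has finite
fibers. Its image is therefore infinite, and both resultants vanish on it. By (C2), $d_M$
is not constant. By Proposition~\ref{factors}, the irreducible factors of $d_M$ are the
forms $r_{W_1}=r_{W_2}$ of the valid pairs, and such a factor has bidegree $(k,k)$ with
\[
k=k_{W_1}=k_{W_2}\in\{1,2,4\}.
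\]

Suppose that two different values of $k$ occur. Then each coupling has components of two
different \textbf{Cases}, so $T(S_1)=T(S_2)=\{3,4\}$ by Theorem~\ref{seven}. The values of
$k$ are $1$ and $2$, and the mesh is \textbf{RQ}.

Otherwise all factors of $d_M$ have the same $k$. We read off the possibilities from table
(\ref{table}) and Theorem~\ref{seven}.
\begin{itemize}
\item If $k=1$, each $T(S_i)$ contains exactly one of $1$ and $3$. The three unordered
choices give \textbf{PR}, \textbf{IR} and \textbf{PR + IR}.
\item If $k=2$, each $T(S_i)$ contains exactly one of $2$, $4$ and $5$. The six unordered
choices give \textbf{HQ}, \textbf{PQ}, \textbf{IQ}, \textbf{HQ + PQ}, \textbf{HQ + IQ} and
\textbf{PQ + IQ}.
\item If $k=4$, then $T(S_1)=T(S_2)=\{6\}$. Both resultants are irreducible by
Proposition~\ref{factors}, so both equal $d_M$, and the mesh is \textbf{Q}.
\end{itemize}
The class is unique, since any two rows of Definition~\ref{def:mesh} exclude each other
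either by the factors of $d_M$ or by the unordered pair $T(S_1),T(S_2)$. Finally, within
one coupling $k_W$ determines the \textbf{Case} of $W$. Hence the valid pairs have the
\textbf{Cases} chosen above, or $(3,3)$ and $(4,4)$ for \textbf{RQ}. These are equal in the
simple classes and different in the hybrid ones.
\end{proof}

\section{Conclusion and future work}

The eleven classes arise as $3+6+1+1$: pairs of \textbf{Cases} with $k=1$, pairs with
$k=2$, the pair with $k=4$, and the single way in which two values of $k$ can coexist. Of
the geometry we used only Lemma~\ref{nolines}. The theorem thus holds for any four complex
forms of bidegree $(2,2)$ with the property stated in that lemma, whether or not they come
from Bricard's equation.

For singular meshes statement (\ref{bideg}) fails. For instance, if $c_i=e_i=0$ and
$a_ib_i\neq0$, then $g^{(i)}$ has the irreducible factor $a_ix_iy_i^2+b_ix_i+y_i$ of
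bidegree $(1,2)$. The degrees of two neighboring variables then differ by a factor of two.
It would be interesting to see how much of a classification of singular meshes can be
obtained by following these factors around the central face.

\appendix
\section{Multiplicities in the resultant}\label{app}

The same counting recovers the factorization patterns of \cite[Theorem 6.1]{LOM}. For
planar faces, the link between involutive couplings and square resultants is already in
\cite{Izm}.

\begin{proposition}\label{mult}
Let $\ell,\ell_j$ denote linear forms and $q,q_j$ quadratic ones, not necessarily distinct.
The resultant $R$ of a coupling $S$ factors as follows.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
T(S) & \{1\} & \{2\} & \{3\} & \{3,4\} & \{4\} & \{5\} & \{6\}\\
\hline
R & \ell_1\ell_2\ell_3\ell_4 & q_1q_2 & \ell_1^2\ell_2^2 & \ell^2q & q_1q_2 & q^2
  & \text{irreducible}\\
\hline
\end{array}
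\]
\end{proposition}

\begin{proof}
For $T(S)=\{1\},\{2\},\{4\},\{6\}$ this is immediate from Proposition~\ref{factors} and
table (\ref{table}). By (\ref{count}), there is one component if $T(S)=\{5\}$, and there is
one of each \textbf{Case} if $T(S)=\{3,4\}$. The bidegree $(4,4)$ then forces $R=q^2$ and
$R=\ell^2q$, respectively.

If $T(S)=\{3\}$, there are at most two components by (\ref{count}), so it suffices to show
that $r_W^2\mid R$ for each of them. Write $\tg1=\sum_j u_j(x_1)x_2^j$ and
$\tg2=\sum_j v_j(x_3)x_2^j$, and put $m_{ij}=u_iv_j-u_jv_i$. The resultant of two quadratics
is
\[
R=m_{02}^2-m_{01}m_{12}.
\]
On $W$, the element $x_2$ has degree $n/k=2$ over $K_{13}$. Hence, over $K_{13}$, both
quadratics are scalar multiples of its minimal polynomial. All $m_{ij}$ therefore vanish on
$W$ and are divisible by $r_W$, which gives $r_W^2\mid R$.
\end{proof}

\begin{remark}
The class of a given coupling is now easy to find. Let $\Delta_1,\Delta_2\in\cc[x_2]$ be the
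discriminants of $\tg1$ in $x_1$ and of $\tg2$ in $x_3$. Then $K_{12}=K_2(\sqrt{\Delta_1})$
and $K_{23}=K_2(\sqrt{\Delta_2})$. So $p_i=1$ exactly when $\Delta_i$ is a square. If
$p_1=p_2=2$, then $n=2$ exactly when $\Delta_1\Delta_2$ is a square, which is the
equimodularity criterion of \cite[Lemma 5.2]{LOM}. Classes with the same $p_1,p_2,n$ are
told apart by Proposition~\ref{mult}.
\end{remark}

\end{document}
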